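\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{\partial}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\LARGE Exact R operator and chain spectrum\\[2mm]
with Jordanian deformation of conformal symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}{\bf Abstract}\end{center}
\noindent
The $R$ operator of Jordanian deformed $sl(2)$ on generic representations is
obtained at finite deformation, in factorized form and as an integral operator
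with a kernel of Gamma functions. The closed chain built from it is solved for
any length, positive weight and real non-zero total momentum. Its Hamiltonian
is self-adjoint with discrete spectrum. The eigenstates correspond one-to-one
to the entire solutions of the Baxter equation obeying a growth bound, which
proves the quantization condition proposed by Driezen, Levkovich-Maslyuk and
Molines. Every state has infinitely many Bethe roots, all of them real.

\section{Introduction}

Integrable chains with infinite-dimensional representations of $sl(2)$ describe
the Regge limit of QCD, the renormalization of light-ray operators and the
one-loop dilatation operator of ${\cal N}=4$ Yang-Mills theory
\cite{FK,BDM,BS}. The Jordanian deformation \cite{Ohn,Ogievetsky} introduces
a length $\xi$ into these models and keeps translations as a symmetry. The
deformed chain of spins $\frac12$ was studied in \cite{KS}. The $R$ operator on
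generic representations was investigated by Derkachov, Karakhanyan and
Kirschner \cite{DKK}, who found its eigenvalues and calculated its integral
kernel up to order $\xi^2$.

The non-compact deformed chain has recently become a model for Jordanian
deformations of the AdS/CFT correspondence. On polynomial states its
Hamiltonian has Jordan blocks and undeformed eigenvalues \cite{BG}; separation
of variables in the presence of Jordan blocks is discussed in \cite{Nieto}. At
non-zero total momentum the eigenvalues do change \cite{DM}, and the usual
Bethe ansatz is not available. Driezen, Levkovich-Maslyuk and Molines
\cite{DLM} proposed that the spectrum is then given by the undeformed Baxter
equation, with regular solutions of exponential asymptotics in place of
polynomials. They tested this against perturbative diagonalization for two
sites of weight $\frac12$ and against the string spectrum. A related proposal
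for the dipole deformation was made in \cite{GLZ}. To our knowledge the
Baxter operator of the Jordanian chain has not been constructed, and the
proposal of \cite{DLM} has not been proved.

In this paper the $R$ operator is found to all orders in $\xi$, and the
spectral problem of the chain is solved at finite deformation. We prove that
the quantization condition is necessary and sufficient, that the eigenstates
are complete, and that the joint spectrum is simple. The link between the two
parts is the momentum picture. In it the $R$ operator is elementary, and the
chain turns out to be dual to an ordinary XXX chain with diagonal twist, acting
on homogeneous functions that are not polynomials.

Several known methods enter. The construction of $R$ operators from
permutations of parameters is that of \cite{Dfact,DKK07}. Gamma function
weights of the type we obtain occur in rational solutions of the star-triangle
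relation \cite{BKS,Kels}. The dual variables are a hyperbolic version of those
in Lipatov's duality \cite{Lipatov}. In these variables our Baxter operator is
the twisted form of the one in \cite{Der99}, and its algebraic properties
follow by the method of \cite{PG,Der99}. Separation of variables by a product
of Baxter operators goes back to \cite{KMS,DKM}. For the undeformed chain the
separation measure was found in \cite{DKM} and unitarity was proved in
\cite{DKozM}; we give a short algebraic proof of the version needed here.

Section 2 brings the Lax operator to a convenient form. The exact $R$ operator
is derived in section 3. The chain, its dual description and its Baxter
operator are the subject of section 4. In section 5 the results on the spectrum
are stated and proved. Three calculations are placed in the appendices.

\section{The deformed Lax operator}

\subsection{Representation by polynomials}

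Put $s=\xi^{-1}\sh\xi\dd$ and $c=\ch\xi\dd$. The deformed generators of weight
$\ell$ act on polynomials in $x$ as \cite{DKK}
\be
S^-=\dd,\qquad S^0=\tfrac12(xs+sx)+\ell-\tfrac12,\qquad
S^+=-xsx-(2\ell-1)x .
\ee
The Jordanian twist of the XXX Lax operator becomes even in $\xi$ after
conjugation with $e^{u\xi\dd}$ \cite{DKK}. With $u$ shifted by $\frac12$ it reads
\be
L^{sym}(u)=\begin{pmatrix} uc+S^0& s\\ S^++(u^2-\frac14)\xi^2s& uc-S^0
\end{pmatrix}.
\ee
The corresponding $R$ operator, the twisted one conjugated with
$e^{u\xi\dd_1}$, obeys
\be\label{RLL}
R^{sym}(u)\,L^{sym}_1(u+v)L^{sym}_2(v)=L^{sym}_2(v)L^{sym}_1(u+v)\,R^{sym}(u).
\ee

We make one more similarity transformation, with
$G=(\ch\frac{\xi\dd}2)^{2\ell-1}$. From
$GxG^{-1}=x+(\ell-\frac12)\xi\tanh\frac{\xi\dd}{2}$ one finds
$$
GS^0G^{-1}=xs+\ell c,\qquad
GS^+G^{-1}=-x^2s-2\ell xc-(\ell^2-\tfrac14)\xi^2s .
$$
We set $L=GL^{sym}G^{-1}$ and $R=G_1G_2R^{sym}(G_1G_2)^{-1}$. These operators
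obey (\ref{RLL}) as well.

\subsection{Momentum picture}

An operator $O$ on polynomials is determined by its action on the generating
function $e^{p\cdot x}$. Define $\hat O$, acting on power series in $p$, by
$Oe^{p\cdot x}=\hat Oe^{p\cdot x}$. The map $O\mapsto\hat O$ reverses the
order of factors. From now on $s=s(p)=\xi^{-1}\sh\xi p$, $c=\ch\xi p$ and
$\dd=\dd/\dd p$. With $a=u+\ell$ and $b=u-\ell$,
\begin{align}
\hat L&=\begin{pmatrix} ac+s\dd& s\\
-s\dd^2-(a-b)c\,\dd+ab\,\xi^2s& bc-s\dd\end{pmatrix}\label{Lp}\\
&=\sum_{\epsilon=\pm}\frac{\epsilon}{2\xi}\,e^{\epsilon\xi p}
\begin{pmatrix}1\\-\dd+\epsilon\xi b\end{pmatrix}
\begin{pmatrix}\dd+\epsilon\xi a,&1\end{pmatrix}.\label{Lrank}
\end{align}
The second form, a sum of two matrices of rank one, is the basis of what
follows. We also write $\hat L(u_1,u_2)$ with $u_1=a-1$, $u_2=b$.

\section{The universal R operator}

\subsection{The factorized form}

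Let $\Lambda(u_1,u_2,u_3,u_4)=\hat L_1(u_1,u_2)\hat L_2(u_3,u_4)$, and let
$\check R=P_{12}R$, where $P_{12}$ exchanges $x_1$ and $x_2$. Relation
(\ref{RLL}) becomes
\be\label{RLLp}
\Lambda(u_1,u_2,u_3,u_4)\,\hat{\check R}=\hat{\check R}\,\Lambda(u_3,u_4,u_1,u_2),
\ee
$$
u_1=u+v+\ell_1-1,\quad u_2=u+v-\ell_1,\quad u_3=v+\ell_2-1,\quad u_4=v-\ell_2 .
$$
We compose this permutation from transpositions, taking $\xi$ real and
$p_1,p_2>0$ at first. Substituting $s^\beta\dd s^{-\beta}=\dd-\beta c/s$ in
(\ref{Lp}) and using $c^2-\xi^2s^2=1$ gives
\be\label{rule1}
\hat L(u_1,u_2)\,s^{u_2-u_1}=s^{u_2-u_1}\,\hat L(u_2,u_1).
\ee

Next consider $I_k\varphi=\int dq\,k(q)\,\varphi(p_1-q,p_2+q)$ and require
\be\label{rule2}
\Lambda(u_1,u_2,u_3,u_4)\,I_k=I_k\,\Lambda(u_4,u_2,u_3,u_1).
\ee
By (\ref{Lrank}), $\Lambda$ is a sum over two signs $\epsilon,\eta$. In each
term $u_1$ and $u_4$ enter only through the scalar factor
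$\dd_1-\dd_2+\xi(\epsilon(u_1+1)+\eta u_4)$. The operator $I_k$ commutes with
$\dd_1,\dd_2$, and $(\dd_1-\dd_2)I_k=I_{k'}$. Moving
$e^{\xi(\epsilon p_1+\eta p_2)}$ to the left of $I_k$ multiplies $k$ by
$e^{-\xi(\epsilon-\eta)q}$. The terms with $\eta=\epsilon$ therefore agree on
both sides. Those with $\eta=-\epsilon$ agree if
$$
k'+\epsilon\xi(1-\alpha)k=e^{-2\epsilon\xi q}\bigl(k'+\epsilon\xi(\alpha-1)k\bigr),
\qquad \alpha=u_4-u_1 .
$$
For both signs this is $k'=(\alpha-1)\xi\coth(\xi q)\,k$. So (\ref{rule2})
holds for $k=|s(q)|^{\alpha-1}$ restricted to either half-line, when
$\Re\alpha$ is large.

Introduce the measure on $0<q<p$
\be\label{m}
m_{\alpha\beta}(p;dq)=\frac1{B(\alpha,\beta)}\,
\frac{s(q)^{\alpha-1}s(p-q)^{\beta-1}}{s(p)^{\alpha+\beta-1}}\,dq
\ee
and the operators
\begin{align*}
M_1(\alpha,\beta)\varphi&=\int m_{\alpha\beta}(p_1;dq)\,\varphi(p_1-q,p_2+q),\\
M_2(\alpha,\beta)\varphi&=\int m_{\alpha\beta}(p_2;dq)\,\varphi(p_1+q,p_2-q).
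\end{align*}
Each $M_i$ is proportional to $s(p_i)^{1-\alpha-\beta}I_k\,s(p_i)^{\beta-1}$,
where the last factor is extended by zero to $p_i<0$. For large $\Re\alpha$
and $\Re\beta$ no boundary terms arise. Applying (\ref{rule1}), (\ref{rule2})
and again (\ref{rule1}) we obtain
\begin{align*}
\Lambda(u_1,u_2,u_3,u_4)M_1&=M_1\Lambda(u_1,u_4,u_3,u_2),&
(\alpha,\beta)&=(u_4-u_2,\,u_1-u_4+1),\\
\Lambda(u_1,u_2,u_3,u_4)M_2&=M_2\Lambda(u_3,u_2,u_1,u_4),&
(\alpha,\beta)&=(u_3-u_1,\,u_1-u_4+1).
\end{align*}
The substitution $q=tp_i$ turns (\ref{m}) into the Beta measure in $t$ times a
power series in $\xi^2p_i^2$. Hence $M_i$ acts on power series. Its matrix
elements are rational in $\alpha,\beta$, with poles only at
$\alpha+\beta=0,-1,\dots$, and the two relations extend to all other parameter
values. Using them in turn we solve (\ref{RLLp}):
\be\label{Rfact}
\hat{\check R}(u)=M_1(\ell_1-\ell_2-u,\ \ell_1+\ell_2+u)\;
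M_2(\ell_2-\ell_1-u,\ 2\ell_1).
\ee

For generic parameters this is the operator defined by the twist. Indeed, both
have the form $\sum_j\xi^jR_j$, where $R_j$ lowers the degree in $x$ by $j$. At
$\xi=0$ the operator (\ref{Rfact}) multiplies $x_{12}^n$ by
$(\ell_1+\ell_2+u)_n/(\ell_1+\ell_2-u)_n$, so $R_0$ is the undeformed $R$
operator, normalized by $R_0\cdot1=1$. If the two series differed, the lowest
term of the difference would solve the undeformed relation (\ref{RLL}). It
would then commute with $S^0_1+S^0_2$ and could not lower the degree.

We record the identity
\be\label{subst}
\frac{t^{\alpha-1}(1-t)^{\beta-1}}{B(\alpha,\beta)}\,dt
=e^{\xi(\alpha p-(\alpha+\beta)q)}\,m_{\alpha\beta}(p;dq),\qquad
t=\frac{1-e^{-2\xi q}}{1-e^{-2\xi p}} .
\ee
It holds for both signs of $\xi$, while $m_{\alpha\beta}$ is even in $\xi$.

\subsection{The integral form at finite $\xi$}

Let $\xi>0$, let all positions lie on the imaginary axis, and put
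\be
K_\alpha(x)=\frac{\Gamma(\frac\alpha2+\frac x{2\xi})\,
\Gamma(\frac\alpha2-\frac x{2\xi})}{\Gamma(\alpha)},\qquad
Dx=\frac{dx}{4\pi i\xi}.
\ee
In Appendix A we show that for $\Re\alpha,\Re\beta>0$ the operator $M_1$
corresponds to
\be\label{Mx}
f(x_1,x_2)\ \mapsto\ \frac1{K_{\alpha+\beta}(x_{12})}
\int Dx'\,K_\alpha(x_1-x')K_\beta(x'-x_2)\,f(x',x_2).
\ee
The same holds for $M_2$ with the sites exchanged. In the product
(\ref{Rfact}) two factors $K_{2\ell_1}$ cancel. We obtain
$Rf=\int Dx_{1'}Dx_{2'}\,\mathcal R\,f(x_{1'},x_{2'})$ with the exact kernel
\be\label{kernel}
\mathcal R=\frac{K_{\ell_1-\ell_2-u}(x_{21'})\;K_{\ell_2-\ell_1-u}(x_{2'1})\;
K_{\ell_1+\ell_2+u}(x_{1'2'})}{K_{\ell_1+\ell_2-u}(x_{12})} .
\ee
The integral converges absolutely on polynomials if the four indices have
positive real parts. Elsewhere $R$ is given by (\ref{Rfact}).

As a check we expand in $\xi$. Apart from a constant and the antiperiodic factor
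$1/\sin\pi(\frac\alpha2-\frac x{2\xi})$, the function $K_\alpha(x)$ behaves as
$x^A(1-\xi^2A(A^2-1)/6x^2+\dots)$ with $A=\alpha-1$. Denote
$x_{12},x_{21'},x_{1'2'},x_{2'1}$ by $X_1,\dots,X_4$. The leading kernel is
$\prod X_j^{A_j}$, with $A_{1,3}=u\pm(1-\ell_1-\ell_2)$ and
$A_{2,4}=-u-1\pm(\ell_1-\ell_2)$. Passing to $R^{sym}$ adds the operator
$\frac{\xi^2}8\sum_i(2\ell_i-1)(\dd_{x_{i'}}^2-\dd_{x_i}^2)$ acting on the
kernel. With $a_j=A_j(A_j-1)/X_j^2$ and $g_j=A_j/X_j$, the relative correction
is $\xi^2$ times
\begin{align*}
&-\tfrac1{12}\bigl[(2u+1+\ell_1+\ell_2)a_1-(2u+\ell_1-\ell_2)a_2
+(2u+3-\ell_1-\ell_2)a_3-(2u+\ell_2-\ell_1)a_4\bigr]\\
&+\tfrac{2\ell_1-1}4\,(g_1g_4-g_2g_3)+\tfrac{2\ell_2-1}4\,(g_1g_2-g_3g_4).
\end{align*}
All eight terms agree with the final formula of \cite{DKK}.

\section{The closed chain}

\subsection{Transfer matrix and Hamiltonian}

Consider $N\ge2$ sites of weight $\ell>0$. The total momentum $P=\sum p_k$ is
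conserved, and we fix $\theta=\xi P>0$. Negative $\theta$ is reached by the
reflection $x\to-x$. We rescale to $\xi=1$ and stay in the momentum picture.
The transfer matrix is
\be\label{T}
\bT(u)=\tr\Bigl[\hat L_1(u)\cdots\hat L_N(u)
\begin{pmatrix}1&0\\2i\nu&1\end{pmatrix}\Bigr],\qquad \nu\in\mathbb R .
\ee
The periodic chain has $\nu=0$. The parameter $\nu$ is a translation twist of
the kind met in the dipole deformation \cite{GLZ}, and it will also serve in
the proof. The transformations of section 2.1 change $\bT(u)$ only by a
similarity independent of $u$. The model of \cite{DM,DLM} is the case
$\ell=\frac12$, $\nu=0$, and $e^{2\theta}$ equals $1+\xi M$ in their notation.

Inserting (\ref{Lrank}) we get, with cyclic indices,
\be\label{Tsum}
\bT(u)=\sum_{\epsilon_1,\dots,\epsilon_N=\pm}e^{\sum\epsilon_kp_k}
\prod_{k=1}^N\frac{\epsilon_k}2\bigl[\dd_k-\dd_{k+1}+\epsilon_ka+\epsilon_{k+1}b
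+2i\nu\delta_{kN}\bigr].
\ee
The derivatives are tangent to the simplex
$\Delta=\{p_k\ge0,\ \sum p_k=\theta\}$. As the space of states we take
\be
\mathcal H=L^2\Bigl(\Delta,\ \prod_k(\sh p_k)^{2\ell-1}dp\Bigr).
\ee
All operators are first defined on $C^\infty(\Delta)$, the functions smooth up
to the boundary, and $\dagger$ refers to this domain. For the weight
$s^{2\ell-1}$ the operator $s\dd+\ell c$ is antisymmetric and
$s\dd^2+2\ell c\,\dd$ is symmetric, since the boundary terms at $p=0$ contain
$s^{2\ell}$. The entrywise adjoint of $\hat L(u)$ is thus $-J\hat L(-\bar u)J$
with $J={\rm diag}(1,-1)$. Therefore
\be\label{Tadj}
\bT(u)^\dagger=(-1)^N\,\bT(-\bar u).
\ee
An eigenfunction $\varphi$ gives the entire wave function
$f(x)=\langle\varphi,e^{p\cdot x}\rangle$ of total momentum $\theta$. The
polynomial states of \cite{BG}, on which the total momentum is nilpotent, lie
outside these sectors.

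By (\ref{subst}), $\int m_{\alpha\beta}(p;dq)\ch(\alpha+\beta)q=\ch\alpha p$.
This gives $M_1(\alpha,2\ell)=1-\alpha h_{1\to2}+O(\alpha^2)$, where
\be\label{h}
h_{k\to j}\varphi=\int_0^{p_k}\frac{dq}{\sh q}
\Bigl(\frac{\sh(p_k-q)}{\sh p_k}\Bigr)^{2\ell-1}
\bigl[\ch(2\ell q)\,\varphi(p)-\varphi(p-qe_k+qe_j)\bigr]
\ee
and $e_k$ are unit vectors. The derivative of (\ref{Rfact}) at $u=0$ is
$h_{1\to2}+h_{2\to1}$, and the Hamiltonian is
\be
\bH=\sum_{k=1}^N(h_{k\to k+1}+h_{k+1\to k}).
\ee
On the link that closes the chain, the shifted $\varphi$ carries the phase
$e^{-2i\nu q}$ for $N\to1$ and $e^{2i\nu q}$ for $1\to N$. The conjugation with
$e^{u\xi\dd_1}$ in section 2.1 changes the density by a multiple of
$p_k-p_{k+1}$, which cancels in the sum. The undeformed limit of (\ref{h}) is
known from a model of heat conduction \cite{FGK}.

\subsection{Dual variables}

Write $p_k=r_k-r_{k-1}$ with $r_0=r_N-\theta$, and put $y_k=e^{2r_k}$. Then
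$$
\dd_k-\dd_{k+1}=2y_k\dd_{y_k},\qquad
\sum\epsilon_kp_k=\epsilon_1\theta+\sum(\epsilon_k-\epsilon_{k+1})r_k .
$$
Instead of $\varphi$ we use
\be\label{Psi}
\Psi(y_1,\dots,y_N)=y_N^{i\nu}\prod_{k=1}^Ny_k^{-\ell}\;\varphi(p).
\ee
This function is homogeneous of degree $d=i\nu-N\ell$ on the cone
$0<y_0\le y_1\le\dots\le y_N$, where $y_0=e^{-2\theta}y_N$. The $k$-th factor
of (\ref{Tsum}), together with $e^{(\epsilon_k-\epsilon_{k+1})r_k}$, becomes
the $(\epsilon_k,\epsilon_{k+1})$ entry of a matrix $\mathsf L_k$, and
\be\label{dual}
\bT(u)=\tr\Bigl[\begin{pmatrix}e^\theta&0\\0&e^{-\theta}\end{pmatrix}
\mathsf L_1\cdots\mathsf L_N\Bigr],\qquad
\mathsf L=\begin{pmatrix}u+\ell+y\dd_y&y^2\dd_y+2\ell y\\
-\dd_y&u-\ell-y\dd_y\end{pmatrix}.
\ee
This is the undeformed XXX chain with diagonal twist. The total momentum has
become the twist angle, and the total $S^0$ of the dual chain equals $i\nu$. In
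particular
\be\label{lead}
\bT(u)=2\ch\theta\;u^N+2i\nu\sh\theta\;u^{N-1}+O(u^{N-2}).
\ee

\subsection{Baxter operator}

Let $\omega_u(dt)=t^{\ell-u-1}(1-t)^{\ell+u-1}dt/B(\ell-u,\ell+u)$. It
continues to an entire family of distributions supported on $[0,1]$. Its
moments $(\ell-u)_n/(2\ell)_n$ are polynomials in $u$, and
$\omega_\ell=\delta_0$, $\omega_{-\ell}=\delta_1$. Define
\be\label{Qy}
\bQ(u)\Psi(y)=e^{\theta(u-\ell)}\int\prod_{k=1}^N\omega_u(dt_k)\,\Psi(Y),\qquad
Y_k=(1-t_k)y_k+t_ky_{k-1}.
\ee
The point $Y$ stays in the cone and homogeneity is preserved, so $\bQ(u)$ acts
on $C^\infty(\Delta)$. In Appendix B we prove
\begin{gather}
[\bQ(u),\bQ(u')]=[\bQ(u),\bT(u')]=0,\label{comm}\\
\bT(u)\bQ(u)=(u+\ell)^N\bQ(u+1)+(u-\ell)^N\bQ(u-1).\label{TQ}
\end{gather}

Setting $Y_k=y_ke^{-2q_k}$ and using (\ref{subst}), we find for $|\Re u|<\ell$
\be\label{Qp}
\bQ(u)\varphi(p)=\int\prod_{k=1}^Nm_{\ell-u,\ell+u}(p_k;dq_k)\;e^{-2i\nu q_N}\,
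\varphi\bigl((p_k-q_k+q_{k-1})_k\bigr).
\ee
Each site passes part of its momentum to the next one. We have $\bQ(\ell)=1$,
and $\bU=\bQ(-\ell)$ is the unitary shift
$\bU\varphi=e^{-2i\nu p_N}\varphi(p_N,p_1,\dots,p_{N-1})$.

Let $\tilde\bQ(u)$ be the mirror image of (\ref{Qp}), with arguments
$p_k-q_k+q_{k+1}$ and phase $e^{2i\nu q_1}$. In
$\langle\chi,\bQ(u)\varphi\rangle$ the denominators of (\ref{m}) cancel the
weight of $\mathcal H$. Taking $q_k$ and $p_k-q_k$ as variables we read off
$\bQ(u)^\dagger=\tilde\bQ(\bar u)$. The substitution $q_k\to p_k-q_k$ gives
$\bQ(-u)=\tilde\bQ(u)\bU$. Expanding $\bQ$ and $\tilde\bQ$ at $u=\ell$ produces
the two halves of $\bH$. Thus
\be\label{Qadj}
\bQ(u)^\dagger=\bQ(-\bar u)\bU^{-1},\qquad
\bH=\bQ'(\ell)-\bQ'(-\ell)\bU^{-1}=\bH^\dagger .
\ee

\section{The spectrum}

\subsection{Quantization condition}

Consider the Baxter equation
\be\label{Baxter}
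(u+\ell)^NQ(u+1)+(u-\ell)^NQ(u-1)=\tau(u)Q(u),
\ee
where $\tau$ is a polynomial with the two leading terms (\ref{lead}). We call a
solution {\em admissible} if it is entire and
\be\label{growth}
|Q(u)|\le Ce^{\kappa|\Im u|}\quad\mbox{for }|\Re u|\le1,\quad
\mbox{with some }\kappa<2\pi .
\ee
Appendix C shows that an admissible solution is of exponential type and is
unique up to a factor. It decays as $O(|u|^{-N\ell})$ in vertical strips, where
it is a combination of two solutions with asymptotics
$e^{\pm\theta u}u^{-N\ell\pm i\nu}$. A growth bound is needed, because
(\ref{Baxter}) has entire solutions for every $\tau$.

We shall prove the following for all $N\ge2$, $\ell>0$, $\theta>0$ and real $\nu$.
\begin{itemize}
\item[(I)] $\mathcal H$ has an orthonormal basis of functions $\varphi_n$,
analytic on the closed simplex, which are joint eigenfunctions of $\bQ(u)$,
$\bT(u)$ and $\bH$. Denote the eigenvalues by $Q_n(u)$, $\tau_n(u)$, $E_n$. The
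polynomials $\tau_n$ are pairwise different.
\item[(II)] A polynomial $\tau$ is one of the $\tau_n$ if and only if
(\ref{Baxter}) has a non-zero admissible solution. This solution is
proportional to $Q_n$.
\item[(III)] $Q_n$ has infinitely many zeros $u=i\lambda_j$. All $\lambda_j$
are real, and
\be\label{E}
E_n=\frac{Q_n'(\ell)}{Q_n(\ell)}-\frac{Q_n'(-\ell)}{Q_n(-\ell)}
=\sum_j\frac{2\ell}{\ell^2+\lambda_j^2}.
\ee
The operator $\bH$ is positive and essentially self-adjoint, and $E_n\to\infty$.
\item[(IV)] For $\nu=0$ the energies, counted with multiplicity, can be
numbered so that each is real-analytic in $\theta\in\mathbb R$. At $\theta=0$
they are the energies of the lowest weight states of the undeformed chain. In
particular their perturbation series converge for small $\theta$.
\end{itemize}

\subsection{Eigenfunctions}

We use the theorem of Krein and Lax \cite{Lax}. Let $X$ be a Banach space with a
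continuous positive definite scalar product, and let $\mathcal H$ be its
completion. A compact symmetric operator on $X$ extends to a compact
self-adjoint operator on $\mathcal H$, and all its eigenvectors with non-zero
eigenvalue lie in $X$.

Take for $X$ the bounded holomorphic functions on
$$
\Omega=\bigl\{p+\pi':\ p\in\Delta,\ \pi'\in\mathbb C^N,\
\textstyle\sum\pi'_k=0,\ \sum|\pi'_k|<1\bigr\}.
$$
Let $-\ell<u<\ell$, so that $\omega_u$ is a probability measure. With
$q_k=t_kp_k$, formula (\ref{Qp}) reads
$$
\bQ(u)\varphi(p)=\int\prod_k\omega_u(dt_k)\;w(t,p)\,\varphi(A_tp),\qquad
(A_tp)_k=(1-t_k)p_k+t_{k-1}p_{k-1}.
$$
The factor $w$ consists of $e^{-2i\nu t_Np_N}$ and powers of $\sh z/z$ at points
with $|\Im z|<1$. It is holomorphic and bounded on $\Omega$, uniformly in $t$.
The matrix $A_t$ has non-negative entries and unit column sums, so it maps
$\Omega$ into itself. Hence $\bQ(u)$ is bounded on $X$, and so is $\tilde\bQ(u)$.

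In $\bQ(u)^N$ restrict all variables $t$ to $[\delta,1-\delta]$. The product of
the $N$ matrices then has all entries at least $\delta^N$. It contracts vectors
of zero sum by the factor $1-N\delta^N$ in the norm $\sum|\pi'_k|$, and so maps
$\Omega$ into a fixed compact subset. By Montel's theorem the restricted
operator is compact. The remainder tends to zero in norm as $\delta\to0$. Thus
$\bQ(u)^N$ is compact on $X$, and the Krein-Lax theorem applies to
$$
\bD_u=\tilde\bQ(u)^N\bQ(u)^N .
$$

Each eigenspace of $\bD_u$ with non-zero eigenvalue is finite-dimensional and
lies in $X$. By (\ref{comm}) and (\ref{Qadj}) all $\bQ(u')$ act on it as
commuting normal operators. It is therefore spanned by their joint
eigenfunctions. Suppose $\chi$ is orthogonal to all joint eigenfunctions in $X$.
Then $\bD_u\chi=0$, so $\langle\chi,\bD_u\varphi\rangle=0$ for all $\varphi\in X$
and all $u\in(-\ell,\ell)$. As $u\to\ell$, $\bD_u\varphi\to\varphi$ uniformly on
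$\Delta$, and hence $\chi=0$.

We have obtained an orthonormal basis $\varphi_n\in X$ of joint eigenfunctions
of $\bQ(u)$. The eigenvalue $Q_n$ is entire and $Q_n(\ell)=1$. By (\ref{TQ}),
$\varphi_n$ is also an eigenfunction of $\bT(u)$, and $Q_n,\tau_n$ obey
(\ref{Baxter}). From (\ref{Qadj}) we get the first equality in (\ref{E}) and
\be\label{real}
\overline{Q_n(u)}=Q_n(-\bar u)/Q_n(-\ell),\qquad |Q_n(-\ell)|=1 .
\ee
Being symmetric with a complete set of eigenfunctions, $\bH$ is essentially
self-adjoint on $C^\infty(\Delta)$.

\subsection{Separated variables}

Fix $y_N=1$ and put $z_k=(y_k-y_0)/(1-y_0)$ and $\psi(z)=\Psi(y)$. Up to a
constant, the scalar product of $\mathcal H$ becomes that of $L^2$ for the
probability measure proportional to
\be\label{Dir}
\prod_{k=1}^N(z_k-z_{k-1})^{2\ell-1}\,dz_1\cdots dz_{N-1},\qquad
0=z_0\le z_1\le\dots\le z_N=1 .
\ee
It depends neither on $\theta$ nor on $\nu$. Let $o=(\theta,0,\dots,0)$ be the
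vertex of $\Delta$ where $y_1=\dots=y_N=1$. Define
\be
\cS\psi(v_1,\dots,v_{N-1})=e^{-\theta\sum(v_k-\ell)}\,
\bigl(\bQ(v_1)\cdots\bQ(v_{N-1})\varphi\bigr)(o).
\ee
Starting from $o$, the $j$-th averaging in (\ref{Qy}) moves only
$y_1,\dots,y_j$. So $y_N$ and $y_0$ stay fixed, and $\cS$ is an iterated
average in the variables $z$, independent of $\theta$ and $\nu$. It maps
polynomials to symmetric polynomials, and $\cS1=1$.

We show that $\cS$ is unitary onto the symmetric functions in $L^2(\mu)$, where
all $v_k$ are imaginary and
\be
\mu(v)={\rm const}\prod_{j<k}(v_k-v_j)\sin\pi(v_j-v_k)
\prod_{k=1}^{N-1}\bigl[\Gamma(\ell+v_k)\Gamma(\ell-v_k)\bigr]^N .
\ee
This density is non-negative, and we normalize its integral to 1. It decays as
$e^{-2\pi\sum|v_k|}$ up to powers.

The polynomial $\cS\bT(u)\psi$ in $u$ has the leading terms (\ref{lead}). Its
values at $u=v_k$ are known from (\ref{comm}) and (\ref{TQ}). Interpolation
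gives $\cS\bT(u)=\mathsf T(u)\cS$ with
\begin{align}
\mathsf T(u)F={}&\Bigl[2\ch\theta\,\Bigl(u+\sum v_k\Bigr)+2i\nu\sh\theta\Bigr]
\prod_k(u-v_k)\,F\nonumber\\
&+\sum_k\prod_{j\ne k}\frac{u-v_j}{v_k-v_j}
\bigl[e^\theta(v_k+\ell)^NF(v+e_k)+e^{-\theta}(v_k-\ell)^NF(v-e_k)\bigr].
\label{Tsov}
\end{align}
Let $\mathsf T_*(u)=e^{\theta\sum v_k}\mathsf T(u)e^{-\theta\sum v_k}$. It is
given by (\ref{Tsov}) without the factors $e^{\pm\theta}$ in the second line.
For entire functions $\Phi_1,\Phi_2$ of polynomial growth in vertical strips,
\be\label{bilin}
\int\mu\,\Phi_1\,\mathsf T_*(u)\Phi_2=\int\mu\,\Phi_2\,\mathsf T_*(u)\Phi_1 .
\ee
To see this put $\mu_k=\mu/\prod_{j\ne k}(v_k-v_j)$. The function
$(v_k+\ell)^N\mu_k$ is holomorphic for $-1\le\Re v_k\le0$, and under
$v_k\to v_k-1$ it turns into $(v_k-\ell)^N\mu_k$. Shifting the contour of $v_k$
gives (\ref{bilin}).

Now write $\bT(u)=\bT(u)|_{\nu=0}+i\nu\bB(u)$ and
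$\bB(u)=2\sh\theta\sum_{j=0}^{N-1}(-1)^j\bB_ju^{N-1-j}$. Since $\cS$ does not
depend on $\nu$, (\ref{Tsov}) and (\ref{Tadj}) give
\be\label{Bj}
\cS\bB_j=\sigma_j(v)\,\cS,\qquad \bB_j^\dagger=(-1)^j\bB_j ,
\ee
with the elementary symmetric polynomials $\sigma_j$. By (\ref{dual}), $\bT(u)$
acts on $\psi$ as a differential operator with polynomial coefficients. It is
affine in the degree of homogeneity $d$, with slope $\bB(u)$. For $d=n$ a
non-negative integer it preserves the polynomials $\psi$ of degree at most $n$,
because these correspond to homogeneous polynomials $\Psi$. Comparing $d=n$
with $d=n+1$ we see that $\bB_j$ raises the degree by at most one.

Apply the ordered monomials of degree at most $n$ in $\bB_1,\dots,\bB_{N-1}$ to
the constant 1. We get $\binom{n+N-1}{n}$ polynomials of degree at most $n$.
Their images under $\cS$ are linearly independent, so they form a basis. Thus
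$\cS$ maps the polynomials of degree at most $n$ bijectively onto
${\rm Sym}_n$, the symmetric polynomials of degree at most $n$ in each
variable. By (\ref{Bj}),
$$
\langle\psi_1,\psi_2\rangle=\mathcal E(\bar F_1F_2),\qquad F_i=\cS\psi_i,\qquad
\mathcal E(F)=\langle1,\cS^{-1}F\rangle ,
$$
where the bar is complex conjugation for imaginary $v$.

It remains to identify $\mathcal E$. Let $\mathsf C$ be the coefficient of
$u^{N-2}$ in (\ref{Tsov}) at $\nu=0$, $\theta\to0$. By (\ref{Tadj}) this
coefficient is symmetric for every $\theta>0$. The scalar product (\ref{Dir})
does not depend on $\theta$, so $\mathsf C$ is symmetric too. Explicitly,
$$
\mathsf CF=\sum_k\frac{(v_k+\ell)^NF(v+e_k)+(v_k-\ell)^NF(v-e_k)-2v_k^NF}
{\prod_{j\ne k}(v_k-v_j)} .
$$
Letting $v_1\to\infty$ we find for $F\in{\rm Sym}_n$
$$
\mathsf CF-c_nF\in{\rm Sym}_{n-1},\qquad c_n=N(N-1)\ell^2+2N\ell n+n(n-1).
$$
In particular $\mathsf C1=c_0$. Since $c_n>c_0$ for $n>0$, every symmetric
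polynomial is a constant plus an element of the range of $\mathsf C-c_0$. The
functional $\mathcal E$ vanishes on this range by the symmetry of $\mathsf C$.
The functional $F\mapsto\int\mu F$ vanishes on it by (\ref{bilin}) at
$\theta=\nu=0$. Both equal 1 on $F=1$, so they coincide.

Hence $\cS$ is isometric on polynomials. These are dense on both sides, in
$L^2(\mu)$ because of the exponential decay, and so $\cS$ is unitary. By uniform
approximation the unitary extension is given by the defining integral on all
continuous $\psi$.

\subsection{Completeness of the Baxter equation}

For a joint eigenfunction we have
\be\label{prod}
\cS\psi_n=\varphi_n(o)\prod_{k=1}^{N-1}e^{-\theta(v_k-\ell)}Q_n(v_k).
\ee
As $\cS$ is injective, $\varphi_n(o)\ne0$, and $Q_n$ determines $\varphi_n$ up
to a factor. Evaluating $\bQ(u)\varphi_n$ at $o$ leaves a single integration,
$$
Q_n(u)=e^{\theta(u-\ell)}\int\omega_u(dt)\,g(t),
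$$
with $g$ smooth on $[0,1]$. Write $g$ as a linear function plus $t(1-t)g_1(t)$.
The integral of the second part converges for $|\Re u|\le1$ and is bounded by
a constant times $1/|B(\ell-u,\ell+u)|$. This grows as $e^{\pi|\Im u|}$ up to
powers, so $Q_n$ is admissible. By uniqueness of admissible solutions $\tau_n$
determines $Q_n$. This completes the proof of (I) and gives one direction
of (II).

Conversely, let $Q\ne0$ be an admissible solution for some $\tau$. Put
$\Phi=\prod_kQ(v_k)$ and $\Phi_n=\prod_kQ_n(v_k)$. These functions are bounded in
vertical strips. Moreover $\mathsf T_*(u)\Phi=\tau(u)\Phi$, since both sides
have the same two leading terms in $u$ and agree at $u=v_k$. From (\ref{bilin})
we obtain an orthogonality relation of the type used in \cite{CGL},
$$
\bigl(\tau(u)-\tau_n(u)\bigr)\int\mu\,\Phi\,\Phi_n=0 .
$$
The factor $e^{\theta\sum v_k}$ has modulus one on the contour. By (\ref{prod})
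and unitarity the $\Phi_n$ are therefore complete among the symmetric
functions in $L^2(\mu)$. So the integral is non-zero for some $n$, and
$\tau=\tau_n$. This proves (II).

\subsection{Bethe roots}

Let $Q=Q_n$. Its zeros $\zeta_j+i\lambda_j$ are symmetric under $u\to-\bar u$ by
(\ref{real}), and $\zeta_*=\sup\zeta_j$ is finite by Appendix C. There are
infinitely many zeros, since a polynomial times an exponential cannot decay at
both ends of the imaginary axis.

We use an argument of de Bruijn \cite{dB}. In the Hadamard product of $Q$,
combine mirror zeros into pairs. Because $|Q(\zeta+i\lambda)|$ is even in
$\zeta$, the moduli of the exponential factors then depend on $\lambda$ only. Up
to factors independent of $\zeta$, the function $|Q(\zeta+i\lambda)|^2$ is thus
a product of terms
$$
\zeta^2+d_j^2\qquad\mbox{or}\qquad
\bigl((\zeta-\zeta_j)^2+d_j^2\bigr)\bigl((\zeta+\zeta_j)^2+d_j^2\bigr),
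\qquad d_j=\lambda-\lambda_j .
$$
The value of such a term at $\zeta+1$ minus its value at $\zeta-1$ is $4\zeta$
or $8\zeta(\zeta^2+1-\zeta_j^2+d_j^2)$, respectively.

Suppose $\zeta_*>0$. Choose a zero $u_0$ whose real part $\zeta$ obeys $\zeta>0$
and $\zeta^2+1>\zeta_*^2$. Then $Q(u_0+1)\ne0$ and $|Q(u_0+1)|\ge|Q(u_0-1)|$.
Also $|u_0+\ell|>|u_0-\ell|$. This contradicts (\ref{Baxter}) at $u=u_0$. So
all zeros are imaginary.

The logarithmic derivative of the Hadamard product now gives the sum in
(\ref{E}), and $E_n>0$. From the same product and (\ref{real}),
$$
|Q_n(\ell/2)|^2=\prod_j\frac{\ell^2/4+\lambda_j^2}{\ell^2+\lambda_j^2}
\ \ge\ \prod_j\Bigl(1+\frac{3\ell^2}{\ell^2+\lambda_j^2}\Bigr)^{-1}
\ \ge\ e^{-3\ell E_n/2}.
$$
The left side tends to zero because $\bD_{\ell/2}$ is compact. Hence
$E_n\to\infty$, and (III) is proved.

\subsection{The energies at small deformation}

Let $\nu=0$ and rescale $p\to\theta p$, so that $\sum p_k=1$. Multiplication by
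$\prod(\sh\theta p_k/\theta p_k)^{\ell-1/2}$ maps $\mathcal H$ to the fixed space
with weight $\prod p_k^{2\ell-1}$. There (\ref{h}) takes the form
$$
\int_0^{p_k}\frac{dq}q\Bigl(1-\frac q{p_k}\Bigr)^{2\ell-1}
\bigl[w_1\,\varphi(p)-w_2\,\varphi(p-qe_k+qe_j)\bigr].
$$
The functions $w_i(p,q,\theta)$ are smooth, and holomorphic for
$|\Im\theta|<\pi$. They equal 1 at $q=0$ and at $\theta=0$, so $w_i-1=O(q)$. The
operator with kernel $(1-q/p_k)^{2\ell-1}dq$ has total mass $p_k/2\ell$, and its
adjoint is the same operator with $k$ and $j$ exchanged. It is bounded by the
Schur test. Hence $\bH_\theta-\bH_0$ is bounded and holomorphic in $\theta$.

By (III), $\bH_\theta$ is then a self-adjoint holomorphic family of type (A) with
compact resolvent. Such a family has a complete system of eigenvectors and
eigenvalues analytic along the real axis \cite[Theorem VII.3.9]{Kato}. The
operator $\bH_0$ preserves the polynomials of degree at most $n$ on the
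simplex. Modulo lower degrees it is the transpose of the undeformed Hamiltonian
on translation invariant polynomials of degree $n$ in $x$. This proves (IV).

For a check take $N=2$, $\ell=\frac12$ and $t=p_1$. Then $\bH_0$ has the
eigenvalue $4\sum_{j=1}^n1/j$ on the Legendre polynomial $P_n(2t-1)$, and
$$
\bH_\theta\varphi=2\int_0^1\frac{\theta\,(\varphi(t)-\varphi(t'))}{\sh\theta|t-t'|}\,dt'
+4\ln\Bigl(\ch\frac{\theta t}2\,\ch\frac{\theta(1-t)}2\Bigr)\varphi(t).
$$
Ordinary perturbation theory gives
$$
E_0=\frac{\theta^2}3-\Bigl(\frac1{120}+\frac1{1080}\Bigr)\theta^4+\dots
=\frac{\theta^2}3-\frac{\theta^4}{108}+\dots,\qquad
E_1=4+\frac{\theta^2}5+\dots
$$
With $\theta=\frac12\ln(1+\xi M)$ and the overall factor $\lambda/8\pi^2$, these
agree with the expansions in \cite{DLM}.

\section{Summary}

The Jordanian Lax operator is, up to a similarity transformation, a sum of two
matrices of rank one. From this form we derived the $R$ operator at finite
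$\xi$, as the product (\ref{Rfact}) and as the integral operator with kernel
(\ref{kernel}). The second order kernel of \cite{DKK} is recovered by expansion.

The same form shows that the closed chain at total momentum $P$ is dual to an
XXX chain with diagonal twist $e^{\pm\xi P}$, acting on homogeneous functions on
a cone. This explains why the Baxter equation is undeformed although its
solutions are not polynomials.

On the Hilbert space of functions on the momentum simplex the chain is
self-adjoint, and its commuting operators have discrete simple joint spectrum.
The spectrum is given exactly by the admissible solutions of the Baxter
equation. This proves the proposal of \cite{DLM} at finite deformation for
every length, and extends it to all positive weights and to an additional
translation twist. The Bethe roots are real and infinite in number. For the
periodic chain the perturbation series of the energies converge at small
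deformation.

The proofs on the spectrum need real $\theta\ne0$. They do not cover complex
$\theta$, nor the pure dipole limit $\theta\to0$ with $\nu\theta$ fixed.

\section{Appendices}

\subsection{Appendix A}

We prove (\ref{Mx}). Euler's Beta integral and its Fourier inverse read
$$
K_\alpha(x)=2\xi\int_{\mathbb R}dq\,\frac{e^{-qx}}{(2\ch\xi q)^\alpha},\qquad
\int Dx\,K_\alpha(x)e^{px}=(2\ch\xi p)^{-\alpha}.
$$
Put $\gamma=\alpha+\beta$, $z=x_{12}/2\xi$ and $Y=e^{2\xi p}$. Insert the first
formula for $K_\beta$, integrate over $x'$, and substitute
$t=1/(1+e^{2\xi q})$. This gives
\begin{align*}
\int Dx'\,K_\alpha(x_1-x')K_\beta(x'-x_2)\,e^{px'}
&=2\xi\,e^{px_1}\int_{\mathbb R}
\frac{e^{-qx_{12}}\,dq}{(2\ch\xi q)^\beta(2\ch\xi(p-q))^\alpha}\\
&=e^{px_1}Y^{\alpha/2}K_\gamma(x_{12})\,
{}_2F_1(\alpha,\tfrac\gamma2+z;\gamma;1-Y).
\end{align*}
On the other hand, (\ref{subst}) with $\xi\to-\xi$ gives
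$$
\int m_{\alpha\beta}(p;dq)\,e^{(p-q)x_1+qx_2}
=e^{px_1}Y^{\alpha/2}\,{}_2F_1(\tfrac\gamma2+z,\alpha;\gamma;1-Y).
$$
The two hypergeometric functions coincide, so (\ref{Mx}) holds on plane waves.
The kernel decays exponentially. We may therefore expand in the momenta and
obtain (\ref{Mx}) on polynomials.

\subsection{Appendix B}

We prove (\ref{comm}) and (\ref{TQ}), first on polynomials $\Psi$. These are
generated by $\prod_k(1-w_ky_k)^{-2\ell}$. With $w_{N+1}=e^{-2\theta}w_1$, the
operator (\ref{Qy}) maps this function to $e^{\theta(u-\ell)}\prod_kg_k(u)$, where
$$
g_k(u)=(1-w_ky_k)^{-\ell-u}(1-w_{k+1}y_k)^{-\ell+u}.
$$
Let $Z(w)=\bigl(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\bigr)$. By direct
differentiation,
$$
Z(w_k)\,\mathsf L_k(u)\,Z(w_{k+1})^{-1}g_k(u)=
\begin{pmatrix}(u+\ell)g_k(u+1)&*\\0&(u-\ell)g_k(u-1)\end{pmatrix}.
$$
The twist matrix ${\rm diag}(e^\theta,e^{-\theta})$ is unchanged when multiplied
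by $Z(w_{N+1})$ from the left and by $Z(w_1)^{-1}$ from the right. The trace
(\ref{dual}) thus reduces to the two products of diagonal entries, and
(\ref{TQ}) follows.

Now apply $\bQ(u')$ to $\prod g_k(u)$. Put $A_k=1-w_ky_k$, $B_k=1-w_ky_{k-1}$ and
$C_k=1-w_{k+1}y_{k-1}$. The substitution $t'=tB_k/((1-t)A_k+tB_k)$ brings the
$k$-th integral to
$$
A_k^{-u-u'}B_k^{u'-\ell}B_{k+1}^{u-\ell}\;
{}_2F_1\Bigl(\ell-u,\ell-u';2\ell;1-\frac{A_kC_k}{B_kB_{k+1}}\Bigr).
$$
Since $B_{N+1}=B_1$, the product over $k$ is symmetric in $u$ and $u'$. So the
operators $\bQ$ commute. On the polynomials of a fixed degree, $\bQ(u')$ is
invertible for generic $u'$, because $\bQ(\ell)=1$. There (\ref{TQ}) expresses
$\bT(u')$ through the operators $\bQ$, and the second relation in (\ref{comm})
follows by continuity in $u'$.

At a given point $y$, each side of these identities depends continuously on
finitely many derivatives of $\Psi$ on a compact subset of the cone. By
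polynomial approximation the identities hold for all smooth $\Psi$, in
particular for those of the form (\ref{Psi}).

\subsection{Appendix C}

We collect the properties of (\ref{Baxter}) used in section 5. First we
construct the solutions with pure asymptotics, as in the classical theory of
difference equations \cite{Birkhoff}. Let $\mathcal U$ be the set of points at
distance greater than $R$ from $(-\infty,0]$, and put $\rho=N\ell+i\nu$. The
ratio $r(u)=Q(u)/Q(u-1)$ of a solution obeys
$$
r(u)=\frac{(u-\ell)^N}{\tau(u)-(u+\ell)^Nr(u+1)} .
$$
The function $r_0=e^{-\theta}(1-\rho/u)$ solves this up to $O(u^{-2})$. On a ball
around $r_0$ in the norm $\sup_{\mathcal U}|u^2(r-r_0)|$, the right side has
Lipschitz constant $e^{-2\theta}+O(1/R)$. For large $R$ it has a holomorphic
fixed point $r=r_0+O(u^{-2})$. Then
$$
Q_-(u)=e^{-\theta u}u^{-\rho}\prod_{n\ge1}\frac{e^{-\theta}}{r(u+n)}
\Bigl(\frac{u+n-1}{u+n}\Bigr)^{\rho}
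=e^{-\theta u}u^{-\rho}\bigl(1+O(1/u)\bigr)
$$
solves (\ref{Baxter}). The estimate is uniform in $\mathcal U$ when $\Re u$ is
bounded below. The reflection $u\to-u$ gives in the same way a solution
$Q_+=e^{\theta u}(-u)^{-\bar\rho}(1+O(1/u))$ on $-\mathcal U$.

The recursion continues $Q_-$ to a meromorphic function, with poles of order at
most $N$ at $\ell-1,\ell-2,\dots$. Multiplying by $(1-e^{2\pi i(u-\ell)})^N$ gives
an entire solution for every $\tau$.

Let $Q$ be admissible. For $|\Im u|>R$ in a vertical strip, the determinant
$Q_+(u+1)Q_-(u)-Q_+(u)Q_-(u+1)$ is of exact order $|u|^{-2N\ell}$. Hence, for large
$|\Im u|$ of either sign, $Q=c_+Q_++c_-Q_-$ with holomorphic coefficients of
period 1. These grow at most as $e^{\kappa|\Im u|}$ up to powers. Since
$\kappa<2\pi$ they contain no growing Fourier modes, and they tend to constants.
Thus $Q=O(|u|^{-N\ell})$ in every vertical strip.

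For $\Re u\ge0$, equation (\ref{Baxter}) gives
$|Q(u+1)|\le C(|Q(u)|+|Q(u-1)|)$, and similarly on the left. So $Q$ is of
exponential type. If $Q(\ell)=0$, then (\ref{Baxter}) at $u=\ell,\ell+1,\dots$
shows that $Q$ vanishes at all these points. By Carlson's theorem $Q=0$. This
proves uniqueness up to a factor.

Finally, let $Q\ne0$ be admissible with $|Q(-\bar u)|=|Q(u)|$. We show that the
real parts of its zeros are bounded. For $\Re u>R$ the function
$W(u)=Q(u+1)Q_-(u)-Q(u)Q_-(u+1)$ obeys $(u+\ell)^NW(u)=(u-\ell)^NW(u-1)$.
Therefore $W(u)[\Gamma(u+1+\ell)/\Gamma(u+1-\ell)]^N$ is periodic. It is bounded
in a strip, so it equals a constant $c$. For $g=Q/Q_-$ this means
$$
g(u+1)-g(u)=c\,e^{\theta}\,e^{2\theta u}u^{2i\nu}\bigl(1+O(1/u)\bigr),
$$
and $g$ is bounded for $R+1\le\Re u\le R+2$. If $c=0$, then $Q$ is bounded in the
right half-plane, and by symmetry everywhere. It would be constant, contrary
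to its decay. So $c\ne0$. Summing the differences we find
$$
e^{-2\theta u}u^{-2i\nu}g(u)\ \to\ \frac{c}{2\sh\theta}\qquad(\Re u\to\infty),
$$
uniformly in $\Im u$. Hence $Q$ has no zeros for large $\Re u$.

\begin{thebibliography}{99}

\bibitem{FK} L.D. Faddeev and G.P. Korchemsky, Phys. Lett. B {\bf 342} (1995) 311.

\bibitem{BDM} V.M. Braun, S.E. Derkachov and A.N. Manashov,
Phys. Rev. Lett. {\bf 81} (1998) 2020.

\bibitem{BS} N. Beisert and M. Staudacher, Nucl. Phys. B {\bf 670} (2003) 439.

\bibitem{Ohn} Ch. Ohn, Lett. Math. Phys. {\bf 25} (1992) 85.

\bibitem{Ogievetsky} O.V. Ogievetsky, Suppl. Rend. Circ. Mat. Palermo, Ser. II,
{\bf 37} (1993) 185.

\bibitem{KS} P.P. Kulish and A.A. Stolin, Czech. J. Phys. {\bf 47} (1997) 1207.

\bibitem{DKK} S. Derkachov, D. Karakhanyan and R. Kirschner,
{\it Universal R operator with Jordanian deformation of conformal symmetry},
arXiv:nlin/0310019.

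\bibitem{BG} R. Borsato and M. Garc\'ia Fern\'andez, JHEP {\bf 08} (2025) 074,
arXiv:2503.24223.

\bibitem{Nieto} J.M. Nieto Garc\'ia, {\it Separation of variables for
non-diagonalisable models: XXX with twisted boundary conditions},
arXiv:2609.16146.

\bibitem{DM} S. Driezen and A. Molines, {\it Jordanian spin chains for twisted
strings in $AdS_5\times S^5$}, arXiv:2507.13911.

\bibitem{DLM} S. Driezen, F. Levkovich-Maslyuk and A. Molines,
{\it Integrability for the spectrum of Jordanian AdS/CFT},
JHEP {\bf 04} (2026) 052, arXiv:2511.11521.

\bibitem{GLZ} M. Guica, F. Levkovich-Maslyuk and K. Zarembo, {\it Integrability
in dipole-deformed ${\cal N}=4$ super Yang-Mills}, arXiv:1706.07957.

\bibitem{Dfact} S.E. Derkachov, {\it Factorization of the R-matrix. I},
arXiv:math/0503396.

\bibitem{DKK07} S. Derkachov, D. Karakhanyan and R. Kirschner,
{\it Yang-Baxter R operators and parameter permutations}, arXiv:hep-th/0703076.

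\bibitem{BKS} V.V. Bazhanov, A.P. Kels and S.M. Sergeev, {\it Quasi-classical
expansion of the star-triangle relation and integrable systems on quad-graphs},
arXiv:1602.07076.

\bibitem{Kels} A.P. Kels, {\it Integrable quad equations derived from the
quantum Yang-Baxter equation}, arXiv:1803.03219.

\bibitem{Lipatov} L.N. Lipatov, Nucl. Phys. B {\bf 548} (1999) 328.

\bibitem{Der99} S.E. Derkachov, J. Phys. A {\bf 32} (1999) 5299.

\bibitem{PG} V. Pasquier and M. Gaudin, J. Phys. A {\bf 25} (1992) 5243.

\bibitem{KMS} V.B. Kuznetsov, V.V. Mangazeev and E.K. Sklyanin,
Indag. Math. {\bf 14} (2003) 451.

\bibitem{DKM} S.E. Derkachov, G.P. Korchemsky and A.N. Manashov,
JHEP {\bf 07} (2003) 047, arXiv:hep-th/0210216.

\bibitem{DKozM} S.E. Derkachov, K.K. Kozlowski and A.N. Manashov,
SIGMA {\bf 17} (2021) 063, arXiv:2102.13570.

\bibitem{FGK} R. Frassek, C. Giardin\`a and J. Kurchan,
J. Stat. Phys. {\bf 180} (2020) 135.

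\bibitem{Lax} P.D. Lax, {\it Symmetrizable linear transformations},
Comm. Pure Appl. Math. {\bf 7} (1954) 633.

\bibitem{CGL} A. Cavagli\`a, N. Gromov and F. Levkovich-Maslyuk,
JHEP {\bf 09} (2019) 052.

\bibitem{dB} N.G. de Bruijn, Duke Math. J. {\bf 17} (1950) 197.

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators},
2nd ed., Springer 1976.

\bibitem{Birkhoff} G.D. Birkhoff, Trans. Amer. Math. Soc. {\bf 12} (1911) 243.

\end{thebibliography}
\end{document}
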